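# Qubit–Qutrit States of Every Spectrum and Negativity, and the Failure of TGX Universality Beyond Two Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every two-qubit state shares its spectrum and entanglement with an explicit X state (arXiv:1802.03038), and true-generalized X (TGX) states were conjectured to play the same role in larger systems. We extend the two-qubit result to qubit–qutrit systems by giving a family of real states that reaches every physical combination of spectrum and negativity. The family has a closed-form X part and a part fixed by four angles. We then disprove the conjecture: for negativity, TGX states are universal in an $m\times n$ system if and only if $m=n=2$. They also fail for I-concurrence and entanglement of formation in $m\times(m^2-1)$ systems, for every $m\ge3$.

## I. Introduction

Entanglement is easiest to prepare and to calculate in states with few independent matrix elements, so it is useful to know when such states can stand in for all others. Two states are *entanglement-preserving-unitary (EPU) equivalent* for a measure $E$ if they have the same spectrum and the same value of $E$ [1]. We call a family *universal* for $E$ if every state is EPU-equivalent to one of its members.

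The universality of two-qubit X states was conjectured by Hedemann [1]. Mendonça, Marchiolli and Galetti [2] proved it for concurrence, for negativity, and for relative entropy of entanglement. Hedemann [3] then gave an explicit universal family for concurrence, and left larger systems open.

The candidates proposed in [1] for larger systems are the TGX states. In an $m\times n$ system $AB$, with $2\le m\le n$ and levels labeled from $0$, a matrix is TGX if

$$\langle a,b|\rho|a',b'\rangle=0\quad\text{whenever exactly one of } a=a',\ b=b' \text{ holds.}\tag{1}$$

In $2\times2$ these are the X states. The conjecture that TGX states are universal in all systems was supported numerically in $2\times3$, using negativity [1,4].

Little is known exactly beyond two qubits. Reference [4] found the largest negativity of literal $2\times3$ X states of a given spectrum, and showed that they are not universal. Reference [5] announced an explicit universal family for I-concurrence in $2\times3$, but Sec. II.A gives a state that this family misses. The spectra that force zero negativity are known [6]. Recent work bounds the negativity from the spectrum [7] and the negative eigenvalues of the partial transpose from the purity [8].

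Here we give a universal family for negativity in $2\times3$, and we disprove the TGX conjecture in every bipartite system larger than two qubits. As in [1,4], the negativity [9] is normalized as

$$N(\rho)\equiv\|\rho^\Gamma\|_1-1,\tag{2}$$

where $\Gamma$ is the partial transpose on $B$. In $2\times3$ it vanishes exactly on separable states. We also use the I-concurrence $C_I$ [10] and the entanglement of formation $E_F$ [11]. These are the minimum averages, over pure-state decompositions, of $\sqrt{2(1-\operatorname{tr}\rho_A^2)}$ and $-\operatorname{tr}\rho_A\ln\rho_A$.

## II. Exact EPU Equivalence Beyond Two Qubits

### A. A Universal Family for Qubit–Qutrit Systems

Let $\rho$ be a $2\times3$ state with eigenvalues $\lambda_1\ge\dots\ge\lambda_6$ and negativity $N$. Define

$$\begin{aligned}n_{\rm X}&\equiv\sqrt{(\lambda_1-\lambda_5)^2+(\lambda_4-\lambda_6)^2}-\lambda_4-\lambda_6,\\ \Omega&\equiv\max\{0,\ (\lambda_1-\lambda_5)^2-(N+2\lambda_4)(N+2\lambda_6)\}.\end{aligned}\tag{3}$$

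With dots for zeros and the basis in lexicographic order, the first part of the family is

$$\rho_{\rm X}\equiv\frac12\begin{pmatrix}\lambda_1+\lambda_5+\sqrt\Omega&\cdot&\cdot&\cdot&\cdot&\sqrt{(\lambda_1-\lambda_5)^2-\Omega}\\ \cdot&2\lambda_2&\cdot&\cdot&\cdot&\cdot\\ \cdot&\cdot&2\lambda_4&\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot&2\lambda_6&\cdot&\cdot\\ \cdot&\cdot&\cdot&\cdot&2\lambda_3&\cdot\\ \sqrt{(\lambda_1-\lambda_5)^2-\Omega}&\cdot&\cdot&\cdot&\cdot&\lambda_1+\lambda_5-\sqrt\Omega\end{pmatrix}.\tag{4}$$

This is the matrix of [3,5] with $\Omega$ adapted to negativity, and $n_{\rm X}$ is the X-state optimum of [4].

The new part depends on four angles $\omega=(\alpha,\beta,\theta,\phi)$, through the orthonormal vectors

$$\begin{aligned}|f_0\rangle&\equiv\cos\alpha\,(\cos\theta|0,1\rangle+\sin\theta|1,1\rangle)+\sin\alpha\,|1,2\rangle,\\ |f_1\rangle&\equiv\cos\beta\,(\cos\theta|1,1\rangle-\sin\theta|0,1\rangle)+\sin\beta\,(\cos\phi|0,0\rangle+\sin\phi|0,2\rangle).\end{aligned}\tag{5}$$

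Let $P_\omega\equiv|f_0\rangle\langle f_0|+|f_1\rangle\langle f_1|$. Let $w_1\le\dots\le w_6$ be the eigenvalues of $P_\omega^\Gamma$, with real orthonormal eigenvectors $|\epsilon_k\rangle$, and set

$$\rho_\omega\equiv\sum_k\lambda_k|\epsilon_k\rangle\langle\epsilon_k|,\qquad g(\omega)\equiv-2\sum_k\lambda_kw_k.\tag{6}$$

**Theorem 1:** *Let $\hat\omega$ maximize $g$. The largest negativity of any $2\times3$ state with spectrum $\lambda$ is*

$$N_{\max}(\lambda)=\max\{0,\ n_{\rm X},\ g(\hat\omega)\}.\tag{7}$$

*If $N\le\max\{0,n_{\rm X}\}$, then $\rho$ is EPU-equivalent to $\rho_{\rm X}$. Otherwise it is EPU-equivalent to $\rho_{\xi\hat\omega}$ for some $\xi\in[0,1]$, with a suitable choice of eigenvectors if the $w_k$ are degenerate.*

In terms of the purity $p\equiv\sum_k\lambda_k^2$, we also have

$$g(\hat\omega)\le n_p\equiv\tfrac23\big(\sqrt{12p-2}-1\big).\tag{8}$$

Thus (4) alone suffices whenever $n_p\le\max\{0,n_{\rm X}\}$. On a nonempty open set of other spectra, we will show that $N_{\max}=n_p$ exactly.

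One projector plays a special role. Let $\alpha_0\equiv\arccos(1/\sqrt3)$, and let $P_{\rm s}$ be $P_\omega$ at $\omega=(\alpha_0,\alpha_0,0,0)$. The coefficient matrix of a unit vector $x|f_0\rangle+y|f_1\rangle$ in its range has the $2\times2$ minors $\frac{\sqrt2}{3}y^2$, $\frac23xy$ and $\frac{\sqrt2}{3}x^2$. Every such vector therefore has $\det\rho_A=2/9$, so $C_I(P_{\rm s}/2)=2\sqrt2/3$. For this spectrum, the family of [5] reaches only $\lambda_1-\lambda_5-2\sqrt{\lambda_4\lambda_6}=1/2$, so it is not universal. However, $P_{\rm s}/2$ is itself TGX, so refuting the conjecture requires other states.

### B. States That No TGX State Can Match

Let $P_*$ be $P_\omega$ at $\omega=(\alpha_0+\varepsilon,\alpha_0-\varepsilon,\varepsilon,0)$, with $\varepsilon=1/300$. Embed it in any $m\times n$ system with $n\ge3$, and define

$$\rho_*\equiv\frac{69\,I-100\,P_*^\Gamma}{69\,mn-200}.\tag{9}$$

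**Theorem 2:** *TGX states are universal for negativity if and only if $m=n=2$. For $n\ge3$, $\rho_*$ is a state of negativity $124/(69mn-200)$. This is the maximum for its spectrum, and no TGX state of that spectrum attains it. Moreover, no state in some neighborhood of $\rho_*$ is EPU-equivalent to a TGX state.*

For the other two measures, take $n=m^2-1$. Let $\{T_b\}$ be a Hilbert–Schmidt orthonormal basis of the traceless $m\times m$ matrices, and define

$$V_{\rm d}|\psi\rangle\equiv\sqrt{m/n}\,\sum_bT_b|\psi\rangle\otimes|b\rangle,\qquad\rho_{\rm d}\equiv V_{\rm d}V_{\rm d}^\dagger/m.\tag{10}$$

Here $V_{\rm d}$ is the standard Stinespring isometry of a depolarizing channel.

**Theorem 3:** *For $m\ge3$, every TGX state $\sigma$ with the spectrum of $\rho_{\rm d}$ satisfies*

$$\begin{aligned}C_I(\sigma)^2&\le2\Big[1-\frac1m-\frac{2}{m^2(5m-1)}\Big]<C_I(\rho_{\rm d})^2,\\ E_F(\sigma)&\le\ln m-\frac{9}{11m(5m-1)}<E_F(\rho_{\rm d}).\end{aligned}\tag{11}$$

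For example, in $3\times8$ we get $C_I(\sigma)^2\le82/63$, whereas $C_I(\rho_{\rm d})^2=21/16$.

## III. Proof of the Main Results

We use three standard facts, which also underlie [6,8].

First, $\Gamma$ preserves traces and Hilbert–Schmidt inner products, so

$$N(\rho)=\max_\Pi\,[-2\operatorname{tr}(\rho\,\Pi^\Gamma)].\tag{12}$$

The maximum is over orthogonal projectors, and is attained by the projector onto the negative eigenspace of $\rho^\Gamma$.

Second, for Hermitian $W$, the minimum of $\operatorname{tr}(\rho W)$ at fixed spectrum of $\rho$ is found by pairing the decreasing eigenvalues of $\rho$ with the increasing eigenvalues of $W$.

Third, if a pure state has Schmidt coefficients $\gamma_1\ge\gamma_2\ge\cdots$, then its partial transpose has eigenvalues $\gamma_i^2$, $\pm\gamma_i\gamma_j$ for $i<j$, and zeros.

### A. Proof that the Qubit–Qutrit Family Is Universal

**Proof for the X Case:** The corner block of (4) has eigenvalues $\lambda_1$ and $\lambda_5$, so $\rho_{\rm X}$ has spectrum $\lambda$. Partial transposition moves the corner entries into the block with diagonal $\lambda_4,\lambda_6$, which gives

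$$N(\rho_{\rm X})=\max\Big\{0,\sqrt{(\lambda_4-\lambda_6)^2+(\lambda_1-\lambda_5)^2-\Omega}-\lambda_4-\lambda_6\Big\}.$$

Note that $(\lambda_4-\lambda_6)^2+(N+2\lambda_4)(N+2\lambda_6)=(N+\lambda_4+\lambda_6)^2$. If $0\le N\le n_{\rm X}$, then $\Omega$ equals its second argument in (3), and so $N(\rho_{\rm X})=N$. If $n_{\rm X}<0=N$, then $\Omega=0$ and $N(\rho_{\rm X})=0$.

**Proof that Only Rank-Two Projectors Remain:** The partial transpose of an $m\times n$ state has at most $(m-1)(n-1)$ negative eigenvalues [12]. In $2\times3$ we may therefore take $\operatorname{rank}\Pi\le2$ in (12). A rank-one $\Pi$ with Schmidt coefficients $\cos\gamma\ge\sin\gamma$ contributes at most

$$(\lambda_1-\lambda_5)\sin2\gamma+(\lambda_4-\lambda_6)\cos2\gamma-\lambda_4-\lambda_6\le n_{\rm X}.$$

Hence (7) follows once we show that, *for every rank-two projector $P$, the spectrum of $P^\Gamma$ is that of some $P_\omega^\Gamma$.*

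**Proof that the Four Angles Are Exhaustive:**

**i. The characteristic polynomial of $P^\Gamma$.** Write $P=VV^\dagger$, where $V$ is an isometry from a qubit $C$ into $AB$. Put

$$|\Psi\rangle\equiv\sum_jV|j\rangle\otimes|j\rangle_C,\qquad R\equiv\operatorname{tr}_B|\Psi\rangle\langle\Psi|,\qquad P_B\equiv\operatorname{tr}_AP.$$

Then $R\ge0$, $\det R=0$ and $\operatorname{tr}_AR=I$. Conversely, any such $R$ can be purified with a qutrit. It therefore comes from a rank-two projector, which can be taken real if $R$ is real.

The matrices $R$ and $P_B$ have the same nonzero eigenvalues. Write

$$q(x)\equiv\det(x-P_B)=x^3-2x^2+\kappa x-2\delta,$$

so that $Rq(R)=0$. The Schmidt decomposition across $B|AC$ gives $h(P_B)|\Psi\rangle=h(R)|\Psi\rangle$ for any function $h$, and so

$$V^\dagger[I\otimes h(P_B)]V=\big[\operatorname{tr}_A\big(R\,h(R)\big)\big]^T.\tag{13}$$

Since $A$ is a qubit, conjugating $P^{T_A}$ by $\sigma_2\otimes I$ gives $I\otimes P_B-P$, which thus has the spectrum of $P^\Gamma$. Sylvester's determinant identity and (13) yield

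$$\begin{aligned}\chi(x)&\equiv\det(x-P^\Gamma)=q(x)^2\det\big[I+V^\dagger(x-I\otimes P_B)^{-1}V\big]\\&=\det\Big[q(x)I+\operatorname{tr}_A\big(x^2R+x(R^2-2R)+R^3-2R^2+\kappa R\big)\Big].\end{aligned}\tag{14}$$

Because $\operatorname{tr}R^2=4-2\kappa$ and $\operatorname{tr}(R^3-2R^2+\kappa R)=6\delta$, half the trace of the last $2\times2$ matrix is $x^3-x^2+\delta$.

To find its traceless part, diagonalize the correlation matrix of $R$ by unitaries on $A$ and $C$ [13]. This leaves $\chi$ unchanged and gives

$$R=\tfrac12(I+M),\qquad M=\sum_ks_k\,\sigma_k\otimes I+\sum_kt_k\,\sigma_k\otimes\sigma_k.\tag{15}$$

With $\{i,j,k\}=\{1,2,3\}$, define

$$u_k\equiv s_kt_k,\qquad v_k\equiv s_kt_it_j,\qquad\tau\equiv t_1t_2t_3,\qquad\langle Y\rangle_k\equiv\operatorname{tr}[Y(I\otimes\sigma_k)].$$

Pauli algebra gives

$$M^2=(|s|^2+|t|^2)I+2\sum_ku_k\,I\otimes\sigma_k-2\sum_kt_it_j\,\sigma_k\otimes\sigma_k.\tag{16}$$

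Hence $\langle M\rangle=0$, $\langle M^2\rangle=8u$ and $\langle M^3\rangle=-8v$, so that

$$\langle R\rangle=0,\qquad\langle R^2\rangle=2u,\qquad\langle R^3-2R^2+\kappa R\rangle=-(u+v).\tag{17}$$

Putting (17) into (14), we obtain

$$\chi(x)=(x^3-x^2+\delta)^2-\tfrac14\big|(2x-1)u-v\big|^2.\tag{18}$$

The spectrum of $P^\Gamma$ thus depends only on the four numbers $\delta$, $|u|^2$, $u\cdot v$ and $|v|^2$.

Equation (16) also gives

$$\operatorname{tr}M^2=4(|s|^2+|t|^2),\quad\operatorname{tr}M^3=-24\tau,\quad\operatorname{tr}M^4=4(|s|^2+|t|^2)^2+16|u|^2+16\sum_{i<j}t_i^2t_j^2.$$

Since $2\delta$ is the third elementary symmetric function of the eigenvalues of $R$, Newton's identities give

$$4\delta=1-|s|^2-|t|^2-2\tau,\qquad4\det R=(2\delta+\tau)^2-2\tau-|u|^2-\sum_{i<j}t_i^2t_j^2.\tag{19}$$

For $P_{\rm s}$ we have $P_B=\frac23I$, and the kernel of $R$ is maximally entangled. Thus $s=0$, $t=(\frac13,\frac13,\frac13)$ and $\delta=\frac4{27}$, and by (18) the spectrum of $P_{\rm s}^\Gamma$ is

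$$\mu_{\rm s}\equiv\big(-\tfrac13,-\tfrac13,\tfrac23,\tfrac23,\tfrac23,\tfrac23\big).\tag{20}$$

**ii. Real projectors give every spectrum.** Both $\delta$ and $\tau$ (the determinant of the correlation matrix) are real-analytic on the connected manifold of isometries $V$. Both are nonzero at $P_{\rm s}$, so $\delta>0$ and $\tau\ne0$ on a dense set. The spectra produced by real projectors form a compact set, so it suffices to treat this dense case.

Fix the four numbers in (18). Among all $(s,t)$ that have these values and satisfy $R\ge0$ and $\det R=0$, choose one that maximizes $|\tau|$. It exists by compactness, and has $\tau\neq0$. Put $y_k\equiv t_k^2$ and $z_k\equiv s_k^2$. By (19), the equality constraints and the definition of $\tau$ read

$$\sum_ky_k=1-4\delta-2\tau-\frac{u\cdot v}{\tau},\qquad\sum_{i<j}y_iy_j=(2\delta+\tau)^2-2\tau-|u|^2,\qquad y_1y_2y_3=\tau^2,\tag{21}$$

$$\sum_kz_ky_k=|u|^2,\qquad\sum_kz_k=\frac{u\cdot v}{\tau},\qquad\sum_k\frac{z_k}{y_k}=\frac{|v|^2}{\tau^2}.\tag{22}$$

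Suppose that the $y_k$ are distinct and all $z_k>0$. Increase $|\tau|$ slightly on the right-hand sides. Then:

1. By (21), the $y_k$ are simple roots of a real cubic, so they remain real, positive and distinct.
2. Equation (22) is then an invertible Vandermonde system, so the $z_k$ remain positive.
3. Keeping the signs of $s_k$ and $t_k$, we get a nearby $R$ with the same four numbers and $\det R=0$.
4. Since $\delta>0$, three eigenvalues of $R$ were positive and remain so. Hence $R\ge0$.

This contradicts maximality. So either some $s_k=0$, or $t_i=\pm t_j$ for some $i\ne j$. In the second case, rotating the $(i,j)$ Bloch planes of $A$ and $C$ by equal or opposite angles preserves $t$ and can make $s_i=0$. After a cyclic relabeling of the axes on both qubits, we have $s_2=0$. Then (15) is real, and comes from a real projector.

**iii. Real projectors reduce to (5).** Let $|f_0\rangle,|f_1\rangle$ be a real orthonormal basis of the range. The four vectors $X_{aj}\equiv(\langle a|\otimes I)|f_j\rangle\in\mathbb R^3$ obey a nontrivial relation $\sum K_{aj}X_{aj}=0$.

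By the singular value decomposition, orthogonal changes of basis on $A$ and in the range make $K$ diagonal. Then $X_{00}$ and $X_{11}$ lie on one line. Choose the basis of $B$ so that $|1\rangle$ spans this line and $X_{10}\in\operatorname{span}\{|1\rangle,|2\rangle\}$. Now

$$|f_0\rangle\in\operatorname{span}\{|0,1\rangle,|1,1\rangle,|1,2\rangle\},\qquad|f_1\rangle\in\operatorname{span}\{|0,1\rangle,|1,1\rangle,|0,0\rangle,|0,2\rangle\}.$$

Their components in $\operatorname{span}\{|0,1\rangle,|1,1\rangle\}$ must be orthogonal, which gives the form (5). This proves (7).

**Proof that All Intermediate Values Occur:** Let $Z$ be the compact set of pairs $(\xi,\rho_{\xi\hat\omega})$, with $\xi\in[0,1]$ and all allowed choices of eigenvectors. For fixed $\xi$, these choices differ by orthogonal maps within eigenspaces. Reversing an eigenvector does not change (6), so rotations suffice, and each fiber of $Z$ is connected. A splitting of $Z$ into two disjoint nonempty closed sets would then project to such a splitting of $[0,1]$. Thus $Z$ is connected.

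At $\xi=0$ the projector is diagonal, so $Z$ contains a diagonal state, with $N=0$. At $\xi=1$, (12) gives $N(\rho_{\hat\omega})\ge g(\hat\omega)$. By continuity, every value in $[0,g(\hat\omega)]$ occurs, which completes the proof of Theorem 1.

Finally, $\sum w_k=\sum w_k^2=2$. The Cauchy–Schwarz inequality applied to $g=-\frac23-2\sum(\lambda_k-\frac16)(w_k-\frac13)$ gives (8). ∎

### B. Proof that TGX States Are Not Universal for Negativity

The case $m=n=2$ is the theorem of [2], so let $n\ge3$. Let $P$ be a rank-two projector in $2\times3$, let $\mu$ be the ordered spectrum of $P^\Gamma$, and let $c$ be a constant. Assume that

$$|\mu-\mu_{\rm s}|\le\tfrac1{50},\qquad\tfrac23+\tfrac1{50}\le c\le\tfrac23+\tfrac1{40}.\tag{23}$$

After embedding in $m\times n$, the matrix $(cI-P^\Gamma)/(cmn-2)$ is a state.

The choice $P=P_*$, $c=0.69$ gives (9) and satisfies (23). Indeed, each vector in (5) differs from its value for $P_{\rm s}$ by at most $2\varepsilon$. The Hoffman–Wielandt inequality then gives $|\mu-\mu_{\rm s}|\le\|P_*-P_{\rm s}\|_2\le4\sqrt2\,\varepsilon<\frac1{50}$.

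**Proof that Every Maximizer Comes from a Projector:** Any state of the same spectrum is $\sigma=(cI-H)/(cmn-2)$, where $H$ has spectrum $\mu$ padded with zeros. In particular $\|H\|_2=\sqrt2$. By (12),

$$N(\sigma)=\frac{2}{cmn-2}\max_\Pi\big[\operatorname{tr}(H\Pi^\Gamma)-ck\big],\qquad k\equiv\operatorname{rank}\Pi.\tag{24}$$

We compare the bracket with $2-2c$.

**a.** For $k=0$, it is $0<2-2c$.

**b.** For $k\ge2$, Cauchy–Schwarz bounds it by $\sqrt{2k}-ck$. This decreases strictly with $k$, because $c>\sqrt6-2$. So the bracket is at most $2-2c$, with equality exactly when $k=2$ and $H=\Pi^\Gamma$.

**c.** For $k=1$, replace the eigenvalues $\mu$ of $H$ by $\mu_{\rm s}$ to obtain $H_{\rm s}$, so that $\|H-H_{\rm s}\|_2\le\frac1{50}$. Pad the Schmidt coefficients of $\Pi$ with zeros. The four largest products $\gamma_i\gamma_j$ with $i\le j$ are $\gamma_1^2$, $\gamma_1\gamma_2$, $\gamma_1\gamma_3$ and $\max\{\gamma_2^2,\gamma_1\gamma_4\}$. The two largest with $i<j$ are $\gamma_1\gamma_2$ and $\gamma_1\gamma_3$. Hence

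$$\operatorname{tr}(H_{\rm s}\Pi^\Gamma)\le\tfrac23\gamma_1^2+\gamma_1\gamma_2+\gamma_1\gamma_3+\tfrac23\max\{\gamma_2^2,\gamma_1\gamma_4\}\le\tfrac97.$$

For the last step, use $\gamma_1\gamma_j\le\frac7{36}\gamma_1^2+\frac97\gamma_j^2$. When the maximum is $\gamma_2^2$, use $\gamma_1\gamma_2\le\frac{21}{52}\gamma_1^2+\frac{13}{21}\gamma_2^2$ for $j=2$ instead. In both cases every $\gamma_i^2$ has a coefficient of at most $\frac97$. So the bracket is at most $\frac97+\frac1{50}-c$, which is below $2-2c$ by (23).

Therefore

$$N_{\max}=\frac{4(1-c)}{cmn-2},\tag{25}$$

and $\sigma$ attains it if and only if $H=\Pi^\Gamma$ for a rank-two projector $\Pi$. Since $\Gamma$ preserves the pattern (1), a TGX maximizer requires a TGX projector $\Pi$ such that the nonzero eigenvalues of $\Pi^\Gamma$ are $\mu$.

**Proof that a TGX Projector Forces Three of the $\mu_k$ to Sum to 1:** By (23), two of the $\mu_k$ are negative, four are positive, and no two sum to zero.

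Write $\Pi=VV^\dagger$ and $r_{ab}\equiv V^\dagger|a,b\rangle\in\mathbb C^2$. Form the bipartite graph on the levels of $A$ and $B$ that has an edge $(a,b)$ whenever $r_{ab}\ne0$, and discard isolated vertices. By (1), adjacent edges carry orthogonal vectors, so every degree is at most two.

**i. The graph is connected.** Otherwise, the levels split into groups such that $\Pi$ is supported on $(A_1\otimes B_1)\oplus(A_2\otimes B_2)$, with both diagonal blocks nonzero. Under $\Gamma$, the off-diagonal block becomes a separate block joining $A_1\otimes B_2$ to $A_2\otimes B_1$. Its eigenvalues come in $\pm$ pairs, so it must vanish.

Then $\Pi$ is a sum of two pure states with disjoint local supports. The absence of $\pm$ pairs makes both of them product states, so $\Pi^\Gamma\ge0$. This is a contradiction.

The graph is therefore a path, or a cycle of length $2L$. Its vectors alternate between two orthogonal directions of $\mathbb C^2$. After relabeling the levels, $\Pi$ projects onto two orthonormal vectors

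$$\sum_k\gamma_k|k,k\rangle\quad\text{and}\quad\sum_k\gamma_k'|k,k+1\rangle,\tag{26}$$

where the first has at least as many terms as the second. The labels are consecutive integers for a path, and integers modulo $L$ for a cycle. It follows that $\Pi^\Gamma$ is block diagonal in $a+b$.

**ii. Each vector in (26) has at most two terms.** Otherwise we may assume $\gamma_0\gamma_1\gamma_2\ne0$, with $L\ge3$ for a cycle. For $(i,j)=(0,1),(0,2),(1,2)$, we have $\langle i,j|\Pi^\Gamma|j,i\rangle=\gamma_i\gamma_j^*\ne0$. At most one of $(i,j)$ and $(j,i)$ is an edge, so one of the two corresponding diagonal entries vanishes.

This gives a negative principal minor in each of the three distinct blocks $a+b=1,2,3$. Then $\Pi^\Gamma$ has three negative eigenvalues, which is a contradiction.

**iii. The remaining case.** The graph has at most four edges. Since $\Pi^\Gamma$ has rank six, the graph needs at least five vertices, so it is a path with four edges. Up to exchanging the parties, the vectors in (26) lie in $\operatorname{span}\{|0,0\rangle,|1,1\rangle\}$ and $\operatorname{span}\{|0,1\rangle,|1,2\rangle\}$. The span of $|0,0\rangle,|1,1\rangle,|0,2\rangle$ is invariant under $\Pi^\Gamma$ and carries trace $1$. So three of the $\mu_k$ sum to $1$.

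**Proof that No Three Eigenvalues of $P_*^\Gamma$ Sum to 1:** Here $P_*$ is regarded as a $2\times3$ operator. If three eigenvalues summed to $1$, then so would the other three, and

$$\chi(x)=(x^3-x^2+a_+x+b_+)(x^3-x^2+a_-x+b_-)$$

with real coefficients. Comparing the $x^4$ and $x^3$ terms with (18) gives $a_-=-a_+$ and $b_++b_-=2\delta$. Hence $|(2x-1)u-v|^2=(2a_+x+b_+-b_-)^2$, which forces $u$ and $v$ to be linearly dependent.

For $P_*$, the matrix $R$ has rank three. If $|K\rangle$ is its unit kernel vector, then $R^3-2R^2+\kappa R=2\delta(I-|K\rangle\langle K|)$. By (17),

$$2u=\langle R^2\rangle,\qquad u+v=2\delta\,\big\langle|K\rangle\langle K|\big\rangle.$$

These two vectors rotate together under a change of basis on $C$ and are unaffected by one on $A$. We may therefore test their independence with $V|j\rangle=|f_j\rangle$.

From (5), $|K\rangle\propto\cos\beta|0,0\rangle-\cos\alpha|1,1\rangle$. Since $\cos^2\alpha\ne\cos^2\beta$, the second vector is nonzero and lies along the third axis.

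For $\phi=0$, the off-diagonal entries of $P_B$ are $(P_B)_{01}=-\cos\beta\sin\beta\sin\theta$, $(P_B)_{12}=\cos\alpha\sin\alpha\sin\theta$ and $(P_B)_{02}=0$. By (13),

$$\langle R^2\rangle_1=2\langle f_0|I\otimes P_B|f_1\rangle=\cos\alpha\cos\beta\,\sin2\theta\,(\sin^2\alpha-\sin^2\beta)\ne0.$$

So $u$ and $v$ are independent, and no TGX state attains (25) for the spectrum of $\rho_*$.

The TGX states form a compact set, and spectrum and negativity are continuous. The states that are EPU-equivalent to a TGX state therefore form a closed set. Its complement is a neighborhood of $\rho_*$, which completes the proof of Theorem 2. ∎

**Proof that $N_{\max}=n_p$ on an Open Set in $2\times3$:** For $s=0$ and $t=(x,x,x)$, we have $16\det R=(1+x)^3(1-3x)$, with a simple zero at $x=\frac13$. By the implicit function theorem, arbitrarily near this point there are solutions of $\det R=0$ with all $s_k\ne0$ and distinct $t_k^2$.

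At such a solution, steps 1–4 after (22) also let us vary the four numbers in (18) freely at fixed $\tau$. These numbers correspond one-to-one and continuously to the four lowest coefficients of $\chi$. So every nearby real $\mu$ with $\sum\mu_k=\sum\mu_k^2=2$ occurs.

Letting $c$ vary as well, the spectra $\lambda_k=(c-\mu_k)/(6c-2)$ fill an open set, because $c$ and $\mu$ are recovered continuously from $\sqrt{12p-2}=4/(6c-2)$. The same relation turns (25) into $n_p$. ∎

### C. Proof that TGX States Are Not Universal for $C_I$ or $E_F$

For a pure state, let $\nu_i$ be the eigenvalues of $\rho_A$, and put

$$\Delta\equiv\operatorname{tr}\rho_A^2-\tfrac1m=\sum_i\big(\nu_i-\tfrac1m\big)^2.$$

**The Entanglement of $\rho_{\rm d}$:** We have $\sum_bT_bYT_b^\dagger=(\operatorname{tr}Y)I-Y/m$. Thus every unit vector $V_{\rm d}|\psi\rangle$ has $\rho_A=(mI-|\psi\rangle\langle\psi|)/(m^2-1)$. All pure states in all decompositions of $\rho_{\rm d}$ therefore have

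$$\nu=\frac{(m,\dots,m,m-1)}{m^2-1},\qquad\Delta=\Delta_{\rm d}\equiv\frac1{m(m-1)(m+1)^2}.\tag{27}$$

**Proof that TGX States Have a Less Entangled Decomposition:** Write $\sigma=VV^\dagger/m$, with $V$ an isometry on $\mathbb C^m$. Put $r_{ab}\equiv V^\dagger|a,b\rangle$ and $V_a\equiv(\langle a|\otimes I)V$. By (1), the nonzero $r_{ab}$ with a given $a$ are orthogonal, and so are those with a given $b$.

We claim that there are levels $a\ne a'$ and orthonormal vectors $e,e'$ such that $V_ae$ and $V_{a'}e'$ are linearly dependent.

**a.** If some $a$ has fewer than $m$ nonzero $r_{ab}$, take $e$ orthogonal to all of them. Then $V_ae=0$, and any $a'$ and $e'$ will do.

**b.** Otherwise there are $m^2>n$ nonzero vectors, so two of them, $r_{ab}$ and $r_{a'b}$, share a level $b$. Normalize them to get $e$ and $e'$. Then $V_ae$ and $V_{a'}e'$ are both multiples of $|b\rangle$.

Let $G$ be $V$ restricted to $\operatorname{span}\{e,e'\}$ and followed by the projection of $A$ onto the levels $a,a'$. Put $Y\equiv GG^\dagger$ and $2w\equiv\operatorname{tr}Y$. The reductions of $Y$ satisfy $\operatorname{rank}Y_A\le2$ and, by the claim, $\operatorname{rank}Y_B\le3$.

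For a Haar-random unit vector $\psi$ in this plane, the average of $|\psi\rangle\langle\psi|^{\otimes2}$ is $(I+\text{swap})/6$. The $\{a,a'\}$ block of the reduction of $V\psi$ thus has average trace $w$, and its average squared Hilbert–Schmidt norm is

$$\frac{\operatorname{tr}Y_A^2+\operatorname{tr}Y_B^2}{6}\ge\frac{4w^2}{6}\Big(\frac12+\frac13\Big)=\frac59w^2.$$

The other $m-2$ diagonal entries have average total $1-w$. By convexity, and then by minimizing over $w$, the average of $\operatorname{tr}\rho_A^2$ is at least

$$\frac59w^2+\frac{(1-w)^2}{m-2}\ge\frac5{5m-1}.$$

Consequently, some orthonormal basis $\psi_1,\psi_2$ of the plane gives

$$\Delta_1+\Delta_2\ge\Delta_0\equiv\frac2{m(5m-1)}.\tag{28}$$

Extend it to an orthonormal basis $\{\psi_j\}$ of $\mathbb C^m$. The vectors $V\psi_j$ decompose $\sigma$ with equal weights.

**Proof for I-Concurrence:** Concavity of the square root and (28) give $C_I(\sigma)^2\le2(1-1/m-\Delta_0/m)$. By (27), $C_I(\rho_{\rm d})^2=2(1-1/m-\Delta_{\rm d})$. The required inequality $\Delta_0/m>\Delta_{\rm d}$ is equivalent to $(m-2)(2m^2+m+1)>0$, which holds for $m\ge3$.

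**Proof for Entanglement of Formation:** The entropy of $\nu$ falls short of $\ln m$ by $\frac1m\sum_i\ell(m\nu_i)$, where $\ell(x)\equiv x\ln x-x+1$. We use the standard bounds

$$\frac{3(x-1)^2}{2(x+2)}\le\ell(x)\le\frac{(x-1)^2}{2\min\{x,1\}}.\tag{29}$$

The upper bound follows from $\ell''=1/x$. For the lower bound, $2(x+2)\ell(x)-3(x-1)^2$ and its derivative vanish at $x=1$, and its second derivative is $4(\ln x+1/x-1)\ge0$.

Since $m\nu_i\le1+m\sqrt\Delta$, the shortfall is at least $h(\Delta)\equiv3m\Delta/(6+2m\sqrt\Delta)$. The function $h$ increases and $h(\Delta)/\Delta$ decreases, so $h(\Delta_1)+h(\Delta_2)\ge h(\Delta_0)$. For $m\ge3$ we have $m^2\Delta_0\le\frac37<\frac49$, and hence

$$\ln m-E_F(\sigma)\ge\frac{h(\Delta_0)}m\ge\frac{9\Delta_0}{22}=\frac9{11m(5m-1)}.\tag{30}$$

On the other hand, (27) and (29) give $\ln m-E_F(\rho_{\rm d})\le1/[2m(m^2-1)]$. This is below (30) when $18(m^2-1)>11(5m-1)$, which holds for all $m\ge4$. For $m=3$, the exact shortfall is $\frac34\ln\frac98+\frac14\ln\frac34<0.017<\frac3{154}$. This proves Theorem 3. ∎

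### D. Motivation for the Constructions

The projector in (12) explains why two qubits are special. There it has rank at most one, and the Schmidt decomposition puts it in X form. In $2\times3$ it can have rank two, and by (18) the spectrum of its partial transpose has four parameters. A TGX projector whose partial transpose has rank six has only two, namely $\alpha$ and $\beta$.

All these spectra lie on one sphere. Each of them is therefore the unique rank-two optimum for a state whose centered spectrum points in the opposite direction, which suggests the ansatz $cI-P^\Gamma$. We chose $P$ near $P_{\rm s}$ so that no projector of another rank can compete, in any dimension.

For Theorem 3, a maximally entangled subspace of dimension $m$ needs $n\ge m^2$. With one level fewer, (10) spreads the resulting linear dependence over all $m$ levels of $A$. The TGX pattern concentrates it on at most two levels, at a greater cost in entanglement.

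## IV. Conclusions

The universality result of [3] extends to qubit–qutrit systems when entanglement is measured by negativity. Every state has a real EPU-equivalent partner of the form (4) or (6). As in [1,3], the connecting unitary maps an ordered eigenbasis of one state to that of the other. The first form is closed. The second in general requires a maximization over four angles and the solution of one scalar equation, although the maximum has the closed form (8) on an open set of spectra.

TGX states cannot serve this purpose. For negativity, they miss an open set of states in every bipartite system larger than two qubits. For I-concurrence and entanglement of formation, they fail by the explicit margins in (11).

We have not estimated the size of the gap in Theorem 2. It also remains open whether the full TGX set is universal for I-concurrence in $2\times3$, and whether real states are universal for negativity in larger systems.
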